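\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\lv}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\UU}{\mathsf U}
\newcommand{\Ub}{\overline{\mathsf U}}
\newcommand{\MM}{\mathsf M}
\newcommand{\NN}{\mathsf N}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\EE}{\mathsf E}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\SF}{\mathsf S}
\newcommand{\LL}{\mathsf L}
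\newcommand{\VV}{\mathsf V}
\newcommand{\Dre}{\Delta^{\mathsf{re}}_+}
\newcommand{\Dim}{\Delta^{\mathsf{im}}_+}
\newcommand{\hgt}{\operatorname{\mathsf{ht}}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Irreducible modules in indefinite type]{New Irreducible Modules for\\ Kac-Moody Algebras of Indefinite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any symmetrizable Kac-Moody algebra of indefinite type. A real linear form $\xi$ which takes both signs on the positive imaginary roots defines a non-standard parabolic subalgebra of $\g$. We prove that, unless $\xi$ is proportional to an integral form, parabolic induction takes every irreducible module of the Levi factor to an irreducible $\g$-module, apart from the one-dimensional modules which extend to $\g$. For integral $\xi$ we prove the same for highest weight modules, and for arbitrary modules we give an irreducibility criterion involving only the first graded piece. In particular, if $\xi$ vanishes on no root, then the Verma type module of highest weight $\lambda$ is irreducible if and only if $\lambda$ is nonzero on some simple coroot. As another application, each irreducible $\Z$-graded module of nonzero level over the Heisenberg algebra of an affine subdiagram gives rise to irreducible $\g$-modules with explicit bases.
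\end{abstract}

\maketitle

\section{Introduction}

An infinite-dimensional Kac-Moody algebra has Borel and parabolic subalgebras which are not conjugate to the standard ones or to their opposites. For affine Lie algebras, induction from these subalgebras is a principal source of irreducible modules with infinite-dimensional weight spaces. The subject began with the work of Jakobsen and Kac \cite{JK} and Futorny \cite{F} on imaginary Verma modules, and general Verma type modules were treated in \cite{Co} and \cite{FS}. These modules are irreducible far more often than ordinary Verma modules. The infinitely many conditions of Kac and Kazhdan \cite{KK} are replaced, for an imaginary Verma module, by the single condition that the level be nonzero.

Bekkert, Benkart, Futorny and Kashuba \cite{BBFK} found that this behavior is a property of the induction itself. They considered the parabolic subalgebra whose Levi factor is the sum of the Cartan and Heisenberg subalgebras, and showed that irreducible diagonal Heisenberg modules of nonzero level induce irreducible modules, the generalized loop modules. Their theorem has since been extended to larger Levi factors \cite{FK}, to all irreducible $\Z$-graded Heisenberg modules of nonzero level and to tensor modules \cite{GKMOS}, and to Whittaker modules \cite{CF, FT}. All of these results concern affine algebras, and their proofs use the loop realization.

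Our aim is to establish the corresponding theory for Kac-Moody algebras of indefinite type, where no such realization is available. Non-standard Borel subalgebras ``at infinity'' of hyperbolic algebras, and the modules induced from them, are discussed in \cite{CFF}, but we know of no earlier irreducibility theorem in this setting.

Let $\g$ be a symmetrizable Kac-Moody algebra of indefinite type with root lattice $\QQ$. A real linear form $\xi$ on $\QQ$ splits $\g$ as $\uu^-\oplus\lv\oplus\uu^+$ according to its sign on the roots. Forms in the Tits cone or in its negative give conjugates of the standard parabolic subalgebras and their opposites. We study all forms outside the closures of these two cones, and call them \emph{transversal}. They make up a nonempty open set, so that there are uncountably many inequivalent constructions. We call $\xi$ \emph{rational} if $\xi(\QQ)$ is discrete, and \emph{irrational} otherwise. For an $\lv$-module $\NN$, let $\MM_\xi(\NN)$ be the $\g$-module induced from $\lv\oplus\uu^+$.

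Our main result, Theorem~\ref{thm-main}, says the following. \emph{Let $\xi$ be transversal and irrational, and let $\NN$ be any irreducible $\lv$-module. Then $\MM_\xi(\NN)$ is irreducible, unless $\NN$ is the restriction of a one-dimensional $\g$-module.} The module $\NN$ need not be a weight module, and no condition on a level is required. For rational $\xi$ the same conclusion holds when $\NN$ is restricted, for instance when it is a highest weight module for some total order on $\QQ$. For rational $\xi$ and arbitrary irreducible $\NN$, reducibility is always detected in the first graded piece below $\NN$. It occurs for at most countably many members of a one-parameter family of twists of $\NN$, and we show by an example that it does occur.

Two special cases are the counterparts of the affine theorems. When $\xi$ vanishes on no root, $\MM_\xi(\NN)$ is a Verma type module, and it is irreducible precisely when its highest weight is nonzero on some simple coroot. Together with \cite{KK}, this decides the irreducibility of all Verma type modules for every form outside a set of measure zero. Forms on the boundary of the Tits cone are not treated here. When the Dynkin diagram has an affine subdiagram, as for $E_{10}$, one can choose $\xi$ so that $\lv$ is the sum of the Cartan subalgebra and a Heisenberg algebra. Then each of the irreducible Heisenberg modules of nonzero level in \cite{BBFK} induces irreducible $\g$-modules.

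The proof rests on a property of the adjoint representation (Theorem~\ref{thm-slab}): a weight element of the enveloping algebra cannot annihilate all the root spaces in a thin slab parallel to $\ker\xi$, except for an evident reason. We first find distant root spaces on which the element is nonzero. Then we carry this nonvanishing along root strings into the imaginary cone, and finally into the slab. Limit directions of real roots, which enter the first step, are studied in \cite{DHR}. The second step adapts the polynomial interpolation of conjugation by a root vector from Mathieu's work \cite{M}.

Section~2 contains the facts on root systems that we need. In Section~3 we construct the induced modules and state the criterion for Verma type modules. Section~4 is devoted to the adjoint representation. In Section~5 we prove the main theorem and derive its consequences.

\section{Preliminaries}

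Throughout, $A$ is an indecomposable symmetrizable generalized Cartan matrix of indefinite type and size $n$, and $\g=\g(A)$ is the associated complex Kac-Moody algebra \cite{K}. It has Cartan subalgebra $\h$, center $\z\subset\h$, simple roots $\alpha_1,\dots,\alpha_n$, root system $\Delta$, root lattice $\QQ$ and Weyl group $W$. We put $\g'=[\g,\g]$ and $\h'=\h\cap\g'$, so that $\h'$ is the span of the simple coroots. We write $\g_0=\h$, and $\g_\theta=0$ if $\theta\notin\Delta\cup\{0\}$. The sets of positive real and positive imaginary roots are $\Dre$ and $\Dim$. A real root $\eta$ has a coroot $\eta^\vee$ and a reflection $s_\eta$, and we fix $0\ne e_\eta\in\g_\eta$. ``Almost all'' means all but finitely many.

Let $(\,,)$ be a nondegenerate invariant symmetric form on $\g$ for which the numbers $(\alpha_i,\alpha_i)$ are positive and rational. Then $\z^\perp=\g'$, and $[x,y]=(x,y)h_\beta$ for $x\in\g_\beta$, $y\in\g_{-\beta}$, where $h_\beta\in\h'$ corresponds to $\beta$ under the form.

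Let $\EE=\bigoplus_i\R\alpha_i$ and $\EE_+=\sum_i\R_{\geq0}\alpha_i$. Coordinates in $\EE$ refer to the simple roots, and $\hgt a$ is the sum of the coordinates of $a$. A subspace of $\EE$ is \emph{rational} if it is spanned by elements of $\QQ$. A vector $a$ is \emph{antidominant} if $(a,\alpha_i)\le0$ for all $i$. We will use the following standard facts.

\begin{itemize}
\item[(K1)] Some $a\in\EE$ with positive coordinates has $(a,\alpha_i)<0$ for all $i$. If $a\in\EE_+$ and $(a,\alpha_i)\geq0$ for all $i$, then $a=0$ \cite[Thm.~4.3]{K}.
\item[(K2)] The numbers $(\beta,\beta)$, $\beta\in\Delta$, are bounded above. The set $\Dim$ is the union of the $W$-orbits of the nonzero antidominant elements of $\QQ\cap\EE_+$ with connected support \cite[Prop.~5.2, Thm.~5.4]{K}.
\item[(K3)] A linear form on $\EE$ which is nonnegative on almost all of $\Dre$ is $W$-conjugate to one which is nonnegative on $\EE_+$. If $a$ is antidominant, then $wa-a\in\EE_+$ for all $w\in W$ \cite[Prop.~3.12 and its proof]{K}.
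\item[(K4)] For a real root $\eta$, the operator $\ad e_\eta$ is locally nilpotent, and $(\ad e_\eta)^j$ is injective on $\g_\theta$ when $0\le j\le-\langle\theta,\eta^\vee\rangle$ \cite[\S3.6]{K}.
\end{itemize}

\subsection{The imaginary cone}

Let $\ZZ$ be the set of all finite sums $a+\sum_jc_j\beta_j$, where $a$ is any vector as in the first sentence of (K1), $c_j\ge0$ and $\beta_j\in\Dim$. It is a nonempty open convex cone whose closure contains $\Dim$.

\begin{lemma}\label{lem-cone}
Let $\omega\in\ZZ$. Then $(\omega,\eta)<0$ for almost all $\eta\in\Dre$, and $\omega$ is $W$-conjugate to an antidominant vector with positive coordinates. In particular, $\ZZ\cap\QQ\subset\Dim$.
\end{lemma}

\begin{proof}
Write $\omega=a+\sum_jc_j\beta_j$ as above. We have $(a,\eta)<0$ for all $\eta\in\Dre$. Each $\beta_j$ is conjugate to an antidominant vector, and an element of $W$ changes the sign of only finitely many roots. So $(\beta_j,\eta)\le0$ for almost all $\eta\in\Dre$, which gives the first claim. By (K3), some $w\omega$ is antidominant. Its coordinates are positive because $wa-a$ and the $w\beta_j$ lie in $\EE_+$. The last claim follows from (K2).
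\end{proof}

\subsection{A regular limit of real roots}

The next proof uses a rational form of the strong irreducibility of $W$ (compare \cite{BH}), which we verify directly.

\begin{lemma}\label{lem-limit}
There are roots $\gamma_k\in\Dre$ such that $\hgt\gamma_k\to\infty$ and $\gamma_k/\hgt\gamma_k$ converges to a vector $\varpi$ with $(\varpi,\beta)\ne0$ for all $\beta\in\Delta$. Moreover, any set containing almost all of $\Dre$ generates $\QQ$.
\end{lemma}

\begin{proof}
By (K1), no nonzero vector of $\EE_+$ is orthogonal to $\EE$. Also, every orbit $W\alpha_i$ is infinite, since an element of maximal height would contradict (K1). Taking a limit of normalized positive roots in this orbit, we see that $(w\alpha_i,\alpha_j)$ is unbounded in $w$ for some $j$. Hence there is a real root $\gamma$ with $\langle\alpha_i,\gamma^\vee\rangle\langle\gamma,\alpha_i^\vee\rangle>4$. The plane $\Pi=\R\alpha_i+\R\gamma$ is nondegenerate. The element $t=s_{\alpha_i}s_\gamma$ is trivial on $\Pi^\perp$, and on $\Pi$ each of its positive powers has determinant $1$ and integer trace greater than $2$, hence irrational eigenvalues.

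Let $F$ be a rational subspace which is stable under a subgroup of finite index in $W$ and which contains a nonzero vector of $\EE_+$. We claim that $F=\EE$. Some $t^k$, $k\geq 1$, preserves $F$. Then $(t^k-1)F$ is a rational $t^k$-stable subspace of $F\cap\Pi$, so it is $0$ or $\Pi$. Thus each simple root is orthogonal to $F$ or lies in $F$. At least one is not orthogonal to $F$, and the claim follows because the Dynkin diagram is connected.

The accumulation points of the lines $\R\gamma$, $\gamma\in\Dre$, form a nonempty compact $W$-stable subset of the projective space of $\EE$. Let $X$ be a minimal nonempty closed $W$-stable subset of it. Suppose that every point of $X$ lies in a proper rational subspace. By Baire's theorem one such subspace contains a nonempty open subset of $X$. By minimality and compactness, finitely many $W$-translates of this subspace cover $X$. So the smallest finite union of rational subspaces which covers $X$ is different from $\EE$. It is $W$-stable, and $W$ permutes its components, contrary to the claim. Therefore some point $\R\varpi$ of $X$ lies in no proper rational subspace, and in particular in no $\beta^\perp$. This proves the first statement.

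For large $k$ we have $\langle\alpha_i,\gamma_k^\vee\rangle\neq0$, so the height of $s_{\gamma_k}\alpha_i$ tends to infinity in absolute value. The second statement follows from $\alpha_i=s_{\gamma_k}\alpha_i+\langle\alpha_i,\gamma_k^\vee\rangle\gamma_k$.
\end{proof}

\section{Verma modules corresponding to the form $\xi$}

\begin{definition}
A linear form $\xi:\EE\to\R$ is \emph{transversal} if it takes both positive and negative values on $\Dim$. It is \emph{rational} if $\xi(\QQ)$ is discrete, in which case we rescale it by a positive number so that $\xi(\QQ)=\Z$. Otherwise $\xi(\QQ)$ is dense in $\R$, and $\xi$ is \emph{irrational}.
\end{definition}

By \cite[Prop.~5.8]{K}, $\xi$ is transversal exactly when neither $\xi$ nor $-\xi$ lies in the closure of the Tits cone. \emph{From now on $\xi$ is transversal.} Then $\xi$ takes both signs on $\ZZ$, so $\ZZ\cap\ker\xi$ is a nonempty open subset of $\ker\xi$.

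Choose $d\in\h$ with $\alpha(d)=\xi(\alpha)$ for all $\alpha\in\QQ$, and let $\g^s$ be the $s$-eigenspace of $\ad d$. Set
$$\lv=\g^0,\qquad \uu^\pm=\bigoplus_{s>0}\g^{\pm s},\qquad \p=\lv\oplus\uu^+,\qquad \lv'=\lv\cap\g'.$$
Note that $\lv'$ is an ideal of $\lv$ containing $\h'$, and that $\lv/\lv'\cong\g/\g'$. An $\lv$-module $\NN$ becomes a $\p$-module with $\uu^+\NN=0$, and we define
$$\MM_\xi(\NN)=\UU(\g)\otimes_{\UU(\p)}\NN .$$
We identify $\NN$ with $1\otimes\NN$.

\begin{lemma}\label{lem-split}
Let $\mu\in\QQ$, and suppose that $\xi(\mu)<c<0$ for some $c\in\xi(\QQ)$. Then there are infinitely many positive roots $\theta$ such that $\mu-\theta$ is a negative root and $\xi$ is negative on both $\theta$ and $\mu-\theta$.
\end{lemma}

\begin{proof}
Take $\omega\in\ZZ\cap\ker\xi$ and $\theta_k\in\QQ$ at bounded distance from $k\omega$. The values $\xi(\theta_k)$ are bounded. After adding to each $\theta_k$ one of finitely many fixed elements of $\QQ$, we may assume that $c\le\xi(\theta_k)<0$. For large $k$ both $\theta_k$ and $\theta_k-\mu$ lie in $\ZZ$, and Lemma~\ref{lem-cone} applies.
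\end{proof}

This lemma and the Poincar\'e-Birkhoff-Witt (PBW) theorem give the basic properties of the induced modules.

\begin{proposition}
Let $\NN$ be an $\lv$-module.
\begin{itemize}
\item $\MM_\xi(\NN)\cong\UU(\uu^-)\otimes\NN$ is a free $\UU(\uu^-)$-module, and the functor $\MM_\xi$ is exact.
\item If $\NN$ is a weight module, so is $\MM_\xi(\NN)$. If $\lambda$ is a weight of $\NN$ and $\mu$ is as in Lemma~\ref{lem-split}, then $\dim\MM_\xi(\NN)_{\lambda+\mu}=\infty$.
\end{itemize}
\end{proposition}

If $\xi$ vanishes on no root, then $\lv=\h$ and $\p$ is a non-standard Borel subalgebra. The module induced from the character $\lambda\in\h^*$ is a \emph{Verma type module}, which we denote by $\MM_\xi(\lambda)$.

\begin{theorem}\label{thm-verma}
Assume that $\xi$ is transversal and vanishes on no root. Then $\MM_\xi(\lambda)$ is irreducible if and only if $\lambda(\h')\ne0$.
\end{theorem}

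When $\det A\neq0$ the condition is simply $\lambda\ne0$. We deduce the theorem from the main result in Corollary~\ref{cor-verma}.

\section{The adjoint action on distant root spaces}

Let $\bar\g=\g/\z$ and $\Ub=\UU(\bar\g)$. We use the same letter for an element of $\g$ and its image in $\bar\g$. The adjoint action makes $\g$ a $\Ub$-module, and we write it as $u\cdot x$. The \emph{symbol} of a nonzero $u\in\Ub$ is its leading term in the symmetric algebra $S(\bar\g)$ for the PBW filtration. Set
$$\SF(u)=\{\theta\in\QQ\mid u\cdot\g_\theta\ne0\}.$$

\subsection{Nonvanishing at infinity}

We start by showing that $\SF(u)$ is infinite. For faithfulness results on Verma modules and on affine algebras, see \cite{C1} and \cite{BS}.

\begin{lemma}\label{lem-infinite}
If $0\ne u\in\Ub$, then $\SF(u)$ contains infinitely many positive roots.
\end{lemma}

\begin{proof}
The elements of $\Ub$ which annihilate $\g_\theta$ for almost all positive $\theta$ form a two-sided ideal $J$. Its associated graded space $I\subset S(\bar\g)$ is stable under $\ad\g$. We must show that $I=0$.

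Let $\gamma_k$ and $\varpi$ be as in Lemma~\ref{lem-limit}. Regard $\varpi$ as a point of $\bar\g^*$ which is zero on all root spaces. We first check that $I$ vanishes at $\varpi$. Write an element $u\in J$ of degree $m$ in a PBW basis in which the root vectors with $(\beta,\varpi)<0$ come first, then the elements of $\h/\z$, and then the root vectors with $(\beta,\varpi)>0$. Let $f\in S(\h/\z)$ be the part of $u$ which involves no root vectors. If $(\beta,\varpi)>0$, then $(\beta+\gamma_k,\beta+\gamma_k)\to\infty$, so $[\g_\beta,e_{\gamma_k}]=0$ for large $k$ by (K2). Hence for large $k$ the component of $u\cdot e_{\gamma_k}$ in $\g_{\gamma_k}$ is $f(\gamma_k)e_{\gamma_k}$, and $f(\gamma_k)=0$. Dividing by $(\hgt\gamma_k)^m$ and passing to the limit, we find that the symbol of $u$ vanishes at $\varpi$.

Now view $S(\bar\g)$ as a polynomial algebra in a basis of root vectors and the \emph{Cartan variables} $h-\varpi(h)$, where $h$ runs over a basis of $\h/\z$, and grade it by degree in these variables. For $\beta\in\Delta$ and $x\in\g_\beta$, let $\partial_x$ be the derivation which kills the Cartan variables and sends a root vector $y$ to $(x,y)$. Then
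$$\ad x=(\beta,\varpi)\,\partial_x+(\text{a derivation preserving the degree}).$$
Suppose $I\ne0$, and let $T\in I$ be any nonzero element whose lowest homogeneous component $T_0$ has the least possible degree. This degree is positive. By minimality $\partial_xT_0=0$ for all root vectors $x$, so $T_0$ involves only Cartan variables.

By Lemma~\ref{lem-limit}, the roots outside any finite set span $(\h/\z)^*$. So there is a root $\beta$ such that no variable from $\g_{-\beta}$ occurs in $T$ and the directional derivative $\partial_\beta T_0$ is nonzero. For $0\ne x\in\g_\beta$, the element $(\ad x)T\in I$ has lowest component $-x\,\partial_\beta T_0$. This has the same degree as $T_0$ but involves a root vector, which contradicts the previous paragraph.
\end{proof}

\subsection{Moving along root strings}

\begin{lemma}\label{lem-poly}
Let $u\in\Ub$ be a weight element, let $\eta_1,\dots,\eta_q$ be real roots, and put $e_j=e_{\eta_j}$. There are integers $K_j\ge0$ and a polynomial $u(p)$ in $p=(p_1,\dots,p_q)$, with coefficients in a single weight space of $\Ub$, such that $u(0)=e_q^{K_q}\cdots e_1^{K_1}u$ and
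\begin{equation}\label{eq-poly}
u\,e_1^{p_1}\cdots e_q^{p_q}=e_1^{p_1-K_1}\cdots e_q^{p_q-K_q}\,u(p)\qquad\text{for all integers }p_j\ge K_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=1$ and $e=e_1$. Choose $K$ with $(\ad e)^{K+1}u=0$. Right multiplication by $e$ is the difference of left multiplication by $e$ and $\ad e$, and these commute. So we may take
\begin{equation}\label{eq-one}
u(p)=\sum_{j=0}^K\binom pj e^{K-j}(-\ad e)^ju .
\end{equation}
In general, apply this construction, with $e=e_q$ and a common $K_q$, to the coefficients of $u(p_1,\dots,p_{q-1})$.
\end{proof}

\begin{corollary}\label{cor-string}
For a weight element $u\in\Ub$ and a real root $\eta$ there is a constant $C$ with the following property. If $\theta\in\SF(u)$ and $p$ is an integer with $0\le p\le-\langle\theta,\eta^\vee\rangle-C$, then $\theta+p'\eta\in\SF(u)$ for some $p'$ with $p\le p'\le p+C$.
\end{corollary}

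\begin{proof}
Let $\nu$ be the weight of $u$, let $e=e_\eta$ and $K$ be as in \eqref{eq-one}, and take $C=3K+|\langle\nu,\eta^\vee\rangle|$. Choose $x\in\g_\theta$ with $u\cdot x\ne0$. By (K4), $u(0)\cdot x=e^Ku\cdot x\ne0$. The polynomial \eqref{eq-one} has degree at most $K$, so $u(p')\cdot x\ne0$ for some integer $p'$ with $p+K\le p'\le p+2K$. This vector has weight $\theta+\nu+K\eta$, and (K4) gives $u\cdot(e^{p'}\cdot x)=e^{p'-K}u(p')\cdot x\ne0$.
\end{proof}

\begin{proposition}\label{prop-direction}
Let $u\in\Ub$ be a nonzero weight element, and let $\omega\in\ZZ\cup(-\ZZ)$. Then there are $\theta_k\in\SF(u)$ and real numbers $t_k\to+\infty$ such that $\theta_k/t_k\to\omega$.
\end{proposition}

\begin{proof}
Using the Chevalley involution, we may assume that $\omega\in\ZZ$. Let $\Lambda\subset\EE_+$ be the set of all limits of sequences $\theta_k/t_k$, where the $\theta_k\in\SF(u)$ are positive roots and $t_k\to+\infty$. It is closed and stable under positive scalars, and it contains a nonzero vector by Lemma~\ref{lem-infinite}.

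We claim that for $a\in\Lambda$ and a real root $\eta$, the segment from $a$ to $s_\eta a$ lies in $\Lambda$. We may assume that $\langle a,\eta^\vee\rangle<0$. Let $a=\lim\theta_k/t_k$ and $0<s<-\langle a,\eta^\vee\rangle$. For large $k$, Corollary~\ref{cor-string} applies to $\theta_k$ with $p=\lfloor st_k\rfloor$. The resulting element $\theta_k+p'\eta$ of $\SF(u)$ lies between $\theta_k$ and $s_\eta\theta_k$, so it is positive for large $k$. Hence $a+s\eta\in\Lambda$, and the claim follows since $\Lambda$ is closed.

In particular $\Lambda$ is $W$-stable. By Lemma~\ref{lem-cone}, it remains to show that $\Lambda$ contains every antidominant $\omega$ with positive coordinates. The set $\{a\in\Lambda\mid\omega-a\in\EE_+\}$ is compact and contains a nonzero vector. Let $a$ be an element of maximal height in it, and suppose that $\mu=\omega-a=\sum_i\mu_i\alpha_i$ has nonempty support $P$. For $i\in P$, the claim and maximality give $(a,\alpha_i)\ge0$, whence $(\mu,\alpha_i)\le0$. Write $a=a'+a''$, where $a'$ is supported on $P$ and $a''$ on its complement. Then
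$$0\ge(\mu,a')=\sum_{i\in P}\mu_i\big((a,\alpha_i)-(a'',\alpha_i)\big).$$
Since $(a'',\alpha_i)\le0$ for $i\in P$, we get $(a,\alpha_i)=(a'',\alpha_i)=0$ for all $i\in P$. If $P=\{1,\dots,n\}$, this contradicts (K1). Otherwise it contradicts the connectedness of the Dynkin diagram, because the coordinates of $a''$ outside $P$ are those of $\omega$ and so are positive. Thus $\omega=a\in\Lambda$.
\end{proof}

\subsection{Nonvanishing on half-slabs}

\begin{definition}
A \emph{half-slab} is a set
$$\Theta=\{\theta\in\QQ\mid c\le\xi(\theta)<c+\varepsilon,\ \ \zeta(\theta)<B\},$$
where $c\in\xi(\QQ)$, $\varepsilon>0$, $B\in\R$, and $\zeta$ is a linear form on $\EE$ whose restriction to $\ker\xi$ is nonzero.
\end{definition}

If $\xi$ is rational and $\varepsilon\le1$, then the left ideal $\Ub(d-c)$ annihilates $\g_\theta$ for all $\theta\in\Theta$. At the level of symbols this is the only obstruction.

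\begin{theorem}\label{thm-slab}
Let $u\in\Ub$ be a nonzero weight element whose symbol is not divisible by $d$. Then $\SF(u)$ meets every half-slab.
\end{theorem}

\begin{proof}
Let $\Theta$ be as in the definition. Since $\ZZ\cap\ker\xi$ is open in $\ker\xi$, there is $\omega\in\ZZ\cup(-\ZZ)$ with $\xi(\omega)=0$ and $\zeta(\omega)<0$. By (K3), the $W$-invariance of $\Dim$ and transversality, $\xi$ is positive on infinitely many roots in $\Dre$ and negative on infinitely many. Hence Lemmas~\ref{lem-cone} and \ref{lem-limit} provide real roots $\eta_1,\dots,\eta_q$ which generate $\QQ$ and satisfy
$$(\omega,\eta_j)<0\ \text{ for all }j,\qquad \xi(\eta_1)>0>\xi(\eta_2).$$
Let $u(p)$ and $K_j$ be as in Lemma~\ref{lem-poly}, and let $m$ be the degree of the polynomial $u(p)$. Put $\xi(p)=\sum_jp_j\xi(\eta_j)$ for $p\in\C^q$, and call $p\in\Z^q$ \emph{admissible} if $p_j\ge K_j$ for all $j$.

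Call a sequence $\theta_k\in\QQ$ \emph{good} if $\theta_k/t_k\to\omega$ for some $t_k\to+\infty$ and $\xi(\theta_k)$ converges. For every nonzero weight element $u'$, the set $\SF(u')$ contains a good sequence. Indeed, the sequence given by Proposition~\ref{prop-direction} has $\xi(\theta_k)=o(t_k)$. Apply Corollary~\ref{cor-string} with $p=\lfloor|\xi(\theta_k)/\xi(\eta)|\rfloor$, where $\eta=\eta_1$ if $\xi(\theta_k)<0$ and $\eta=\eta_2$ otherwise. This is allowed for large $k$, since $-\langle\theta_k,\eta^\vee\rangle$ grows linearly in $t_k$. On the new sequence $\xi$ is bounded, so it has a good subsequence.

It suffices to find a good sequence $\theta_k$, vectors $x_k\in\g_{\theta_k}$ and a finite set $P$ of admissible points such that, for large $k$,
\begin{itemize}
\item[(i)] $c\le\xi(\theta_k)+\xi(p)<c+\varepsilon$ for all $p\in P$;
\item[(ii)] $u(p)\cdot x_k\ne0$ for some $p\in P$.
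\end{itemize}
Indeed, by (K4) any fixed product of the $e_j$ is injective on $\g_{\theta_k+\nu}$ for fixed $\nu$ and large $k$. So \eqref{eq-poly} and (ii) show that $\theta_k+\sum_jp_j\eta_j\in\SF(u)$. This element lies in $\Theta$ for large $k$, by (i) and because $\zeta(\theta_k)\to-\infty$.

Suppose first that $\xi$ is irrational. Take a good sequence in $\SF(u)$, with $\xi(\theta_k)\to b$, and $x_k\in\g_{\theta_k}$ with $u\cdot x_k\ne0$. For large $k$ we have $u(0)\cdot x_k\neq0$, so $u(p)\cdot x_k$ is a nonzero polynomial of degree at most $m$. As $\xi(\Z^q)$ is dense in $\R$, the vectors on which $|\xi|$ is less than any given positive number generate $\Z^q$. Choose linearly independent $v_1,\dots,v_q\in\Z^q$ with $m\sum_j|\xi(v_j)|<\varepsilon/4$. The closure of $\xi(\Z_{\ge0}^q)$ is a closed subsemigroup of $\R$ with elements of both signs. So it is a group, and hence equals $\R$. We can therefore choose $p^0\in\Z^q$ with $|b+\xi(p^0)-c-\varepsilon/2|<\varepsilon/8$ and with coordinates so large that all points of
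$$P=\Big\{p^0+\sum_jl_jv_j\ \Big|\ l_j\in\{0,1,\dots,m\}\Big\}$$
are admissible. Then (i) holds for large $k$. So does (ii), since a nonzero polynomial of degree at most $m$ cannot vanish on such a grid.

Now suppose that $\xi$ is rational. Choose $v\in\R^q$ with $\xi(v)=1$, write $u(sv)=\sum_ju_js^j$, and consider the weight element
$$\tilde u=\sum_ju_j\,(c-d)^j .$$
If $\tilde u=0$, then $e_q^{K_q}\cdots e_1^{K_1}u=u_0\in\Ub(c-d)$. Taking symbols, we see that $d$ divides the symbol of $u$, contrary to our assumption. So $\tilde u\ne0$. Take a good sequence in $\SF(\tilde u)$ and $x_k\in\g_{\theta_k}$ with $\tilde u\cdot x_k\ne0$. We may assume that $\xi(\theta_k)$ is a constant $b\in\Z$. Then
$$u\big((c-b)v\big)\cdot x_k=\tilde u\cdot x_k\ne0,$$
so the polynomial $u(p)\cdot x_k$ is not identically zero on the hyperplane $H=\{p\mid\xi(p)=c-b\}$. As the $\eta_j$ generate $\QQ$, there is an integer point $p^0\in H$. Define a grid $P\subset H$ as before, using a basis $v_1,\dots,v_{q-1}$ of the lattice $\{p\in\Z^q\mid\xi(p)=0\}$. This lattice contains a vector with positive coordinates, because $\xi(\eta_1)>0>\xi(\eta_2)$. Adding a large multiple of that vector to $p^0$ makes all points of $P$ admissible. Then (i) and (ii) hold.
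\end{proof}

\section{Parabolically induced modules}

\begin{definition}
An $\lv$-module $\NN$ is \emph{restricted} if there is a linear form $\zeta$ on $\EE$, nonzero on $\ker\xi$, such that each $v\in\NN$ is annihilated by $\g_\alpha$ for all $\alpha\in\QQ\cap\ker\xi$ with $\zeta(\alpha)$ sufficiently large.
\end{definition}

For $\zeta=\hgt$ this is the usual notion. When $\xi$ is rational, we also consider the homomorphism of $\lv$-modules
$$\Omega_\NN:\g^{-1}\otimes\NN\longrightarrow\operatorname{Hom}_\C(\g^1,\NN),\qquad \Omega_\NN(y\otimes v)(x)=[x,y]\,v .$$

\subsection{Irreducibility of the induced modules}

Let $\MM_m\subset\MM_\xi(\NN)$ be the span of the vectors $y_1\cdots y_kv$ with $k\le m$, $y_i\in\uu^-$ and $v\in\NN$.

\begin{lemma}\label{lem-degree}
For any $\lv$-module $\NN$, every nonzero submodule $\MM'$ of $\MM_\xi(\NN)$ has nonzero intersection with $\MM_1$.
\end{lemma}

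\begin{proof}
Let $m$ be minimal with $\MM'\cap\MM_m\ne0$, and suppose that $m\ge2$. Take $0\ne w\in\MM'\cap\MM_m$. Write $w=\sum_YYv_Y$, where $v_Y\in\NN$ and $Y$ runs over the ordered monomials of degree at most $m$ in finitely many linearly independent root vectors $y_i\in\g_{\beta_i}\subset\uu^-$. Let $r$ be the largest value of $-\xi(\beta_i)$ over the $y_i$ occurring in monomials of degree $m$ with $v_Y\ne0$. Choose such a monomial $Y_0$ having a factor $y_a$ with $\xi(\beta_a)=-r$. Up to the order of the factors, $Y_0=Y_1y_ay_b$ for some $b$ and some monomial $Y_1$ of degree $m-2$. Put $\nu=\beta_a+\beta_b$. Since $-\xi(\nu)>r$, there is a half-slab $\Theta$ all of whose elements satisfy
$$r\le\xi(\theta)<-\xi(\nu),\qquad \theta+\nu\neq\beta_i\ \text{ for all } i.$$

Let $\theta\in\Theta$ and $x\in\g_\theta\subset\uu^+$. For a monomial $Y=y_{i_1}\cdots y_{i_k}$ we have
\begin{equation}\label{eq-expand}
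x\,Yv_Y=\sum_{\emptyset\ne P\subset\{1,\dots,k\}}Y^P\,x_P\,v_Y .
\end{equation}
Here $Y^P$ is obtained from $Y$ by deleting the factors in the positions $P$, and $x_P$ is obtained by bracketing $x$ on the right successively with the deleted factors. A term of \eqref{eq-expand} lies in $\MM_{k-|P|+1}$, and it lies in $\MM_{k-|P|}$ if $x_P\in\p$. If $k=m$, $v_Y\neq0$ and $|P|=1$, then $x_P\in\p$ by the choice of $r$. Hence $xw\in\MM_{m-1}$, and so $xw=0$.

Consider this equation in $\MM_{m-1}/\MM_{m-2}=S^{m-1}(\uu^-)\otimes\NN$, and take its component in $Y_1\,\g_{\theta+\nu}\otimes\NN$. Note that $\g_{\theta+\nu}\subset\uu^-$. The terms with $k=m$, $|P|=1$ involve only the $y_i$, so they do not contribute. The contributing terms are those with $Y^P=Y_1$ and with deleted factors of total weight $\nu$. They have $k=m$, $|P|=2$ or $k=m-1$, $|P|=1$. Apply a linear function $\varphi$ on $\NN$ with $\varphi(v_{Y_0})\ne0$. We obtain $u\cdot x=0$, where
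$$u=\sum_{\substack{i\le j\\ \beta_i+\beta_j=\nu}}n_{ij}\,\varphi(v_{Y_1y_iy_j})\,y_jy_i\ -\sum_{\beta_i=\nu}n_i\,\varphi(v_{Y_1y_i})\,y_i .$$
In this formula the monomials in the subscripts are to be put in order, and the positive integers $n_{ij}$, $n_i$ count the choices of $P$.

The element $u$ has weight $\nu$ and does not depend on $\theta$ or $x$. The coefficient of $y_ay_b$ shows that its symbol is a nonzero element of $S^2(\uu^-)$, so the symbol is not divisible by $d$. As $\SF(u)\cap\Theta=\emptyset$, this contradicts Theorem~\ref{thm-slab}.
\end{proof}

The next lemma allows us to separate the terms of an element of $\MM_1$.

\begin{lemma}\label{lem-separate}
Let $y_i\in\g_{\beta_i}\subset\g^{-r}$, $1\le i\le s$, be linearly independent, where $r>0$. Let $\gamma\in\QQ$ satisfy $\xi(\gamma)\le r$, and let $\Theta$ be a half-slab. Then the span of the tuples
$$\big([x',[x,y_i]]\big)_{1\le i\le s},\qquad x\in\g_\theta,\quad x'\in\g_{\gamma-\theta},\quad\theta\in\Theta,$$
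contains every tuple $(t_i)\in\bigoplus_i\g_{\beta_i+\gamma}$ whose entries are orthogonal to $\C d+\z$.
\end{lemma}

\begin{proof}
The finite-dimensional space $\bigoplus_i\g_{\beta_i+\gamma}$ is dual to $\bigoplus_i\g_{-\beta_i-\gamma}$. Let $(y_i')$ be an element of the latter which is orthogonal to all the displayed tuples. It is enough to show that each $y'_i$ lies in $\C d+\z$. By invariance of the form, $\sum_i[[x,y_i],y_i']\in\g_{\theta-\gamma}$ is orthogonal to $\g_{\gamma-\theta}$, so it is zero. Thus the weight element $\sum_iy_i'y_i\in\Ub$ annihilates $\g_\theta$ for all $\theta\in\Theta$. By Theorem~\ref{thm-slab}, the element $\sum_iy'_iy_i$ of $S^2(\bar\g)$ is zero or divisible by $d$, so it vanishes in $S^2(\g/(\C d+\z))$. The $y_i'$ lie in $\p$, while the $y_i$ are linearly independent in $\uu^-$. Hence $y_i'\in\C d+\z$ for all $i$.
\end{proof}

\begin{lemma}\label{lem-top}
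Let $\NN$ be an $\lv$-module in which no nonzero vector is annihilated by $\lv'$. Assume that $\xi$ is irrational, or that $\NN$ is restricted, or that $\xi$ is rational and $\Omega_\NN$ is injective. Then every nonzero submodule $\MM'$ of $\MM_\xi(\NN)$ has nonzero intersection with $\NN$.
\end{lemma}

\begin{proof}
Suppose that $\MM'\cap\NN=0$. By Lemma~\ref{lem-degree}, $\MM'$ contains a vector $w=v_0+\sum_{i=1}^ty_iv_i$, where $t\geq1$, the $y_i\in\g_{\beta_i}\subset\uu^-$ are linearly independent, and $v_i\in\NN$ with $v_i\neq 0$ for $i\geq1$. Let $r$ be the maximum of the $-\xi(\beta_i)$, and number the terms so that it is attained exactly for $1\le i\le s$. For $x\in\g^r$ we have $xw\in\MM'\cap\NN$, so
\begin{equation}\label{eq-first}
\sum_{i=1}^s[x,y_i]\,v_i=0\qquad\text{for all }x\in\g^r .
\end{equation}

Fix $\gamma\in\QQ$ with $\xi(\gamma)=r$. We claim that there is a half-slab $\Theta$ such that $\g_\theta$ and $\g_{\gamma-\theta}$ annihilate $v_0,\dots,v_t$ for all $\theta\in\Theta$. If some $c\in\xi(\QQ)$ satisfies $0<c<r$, take any half-slab with $c\le\xi(\theta)<r$. Both spaces then lie in $\uu^+$. If there is no such $c$, then $\xi$ is rational and $r=1$. By \eqref{eq-first}, $\Omega_\NN$ is not injective, so $\NN$ is restricted with respect to some form $\zeta$. In this case take the half-slab $\xi(\theta)=1$, $\zeta(\theta)<B$, with $B$ sufficiently negative.

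For $\theta\in\Theta$, $x\in\g_\theta$ and $x'\in\g_{\gamma-\theta}$ we now have
$$x'xw=\sum_{i=1}^s[x',[x,y_i]]\,v_i\in\MM'\cap\NN=0,$$
because the double brackets with $i>s$ lie in $\uu^+$. As $\gamma$ varies, $\beta_i+\gamma$ runs over $\QQ\cap\ker\xi$. So Lemma~\ref{lem-separate} shows that each of $v_1,\dots,v_s$ is annihilated by
$$\lv_0=\lv\cap(\C d+\z)^\perp=\lv'\cap d^\perp .$$

Choose $x\in\g_{-\beta_1}$ with $(x,y_1)=1$ and $(x,y_i)=0$ for $1<i\le s$. Then $[x,y_1]=h_{\beta_1}$, while for $1<i\le s$ the bracket $[x,y_i]$ is zero or a root vector in $\lv_0$. By \eqref{eq-first}, $h_{\beta_1}v_1=0$. Since $(h_{\beta_1},d)=-r\ne0$, we have $\lv'=\lv_0+\C h_{\beta_1}$. Thus $\lv'v_1=0$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $\xi$ be transversal, and let $\NN$ be an irreducible $\lv$-module.
\begin{itemize}
\item[(a)] If $\xi$ is irrational, or if $\NN$ is restricted, then $\MM_\xi(\NN)$ is irreducible if and only if $\lv'\NN\ne0$.
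\item[(b)] If $\xi$ is rational, then $\MM_\xi(\NN)$ is irreducible if and only if $\Omega_\NN$ is injective.
\end{itemize}
The condition $\lv'\NN=0$ holds exactly when $\NN$ is the restriction of a one-dimensional $\g$-module.
\end{theorem}

\begin{proof}
The last statement holds because $\lv/\lv'\cong\g/\g'$ is abelian and finite-dimensional. If $\lv'\NN=0$, then $\MM_\xi(\NN)$ has a one-dimensional quotient and is reducible, and $\Omega_\NN=0$ in the rational case.

Let $\lv'\NN\ne0$. The vectors annihilated by the ideal $\lv'$ form a proper submodule of $\NN$, which must be zero. Under the hypothesis of (a), or if $\Omega_\NN$ is injective, Lemma~\ref{lem-top} shows that every nonzero submodule of $\MM_\xi(\NN)$ contains $\NN$, and so is the whole module. Conversely, if $\xi$ is rational, then $\ker\Omega_\NN\subset\g^{-1}\otimes\NN\subset\MM_\xi(\NN)$ is stable under $\lv$ and annihilated by $\uu^+$. The submodule it generates lies in $\uu^-\UU(\uu^-)\NN$ and is therefore proper.
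\end{proof}

\begin{corollary}
Let $\NN$ be an $\lv$-module with no nonzero subquotient annihilated by $\lv'$. If $\xi$ is irrational or $\NN$ is restricted, then $\NN'\mapsto\MM_\xi(\NN')$ is an isomorphism between the submodule lattices of $\NN$ and $\MM_\xi(\NN)$.
\end{corollary}

\begin{proof}
Let $\MM'$ be a submodule, and put $\NN'=\MM'\cap\NN$. The image of $\MM'$ in $\MM_\xi(\NN/\NN')$ meets $\NN/\NN'$ trivially, so it is zero by Lemma~\ref{lem-top}. Hence $\MM'=\MM_\xi(\NN')$.
\end{proof}

\begin{corollary}
Let $\xi$ be irrational. An irreducible weight $\g$-module with a nonzero vector annihilated by $\uu^+$ is either one-dimensional or isomorphic to $\MM_\xi(\NN)$ for an irreducible weight $\lv$-module $\NN$, which is unique up to isomorphism.
\end{corollary}

\begin{proof}
We may take the vector $v$ to be a weight vector. The module is then a quotient of $\MM_\xi(\NN)$, where $\NN=\UU(\lv)v$ is the eigenspace of $d$ whose eigenvalue has the largest real part. Any nonzero $\lv$-submodule of $\NN$ generates the $\g$-module, so it equals $\NN$. If $\lv'\NN\ne0$, apply Theorem~\ref{thm-main}. Otherwise $\MM_\xi(\NN)$ has a one-dimensional quotient. This is its only irreducible quotient, since every proper submodule is graded by $d$ and lies in $\uu^-\UU(\uu^-)\NN$.
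\end{proof}

\subsection{Verma type modules}

Let $\succ$ be a total order on $\QQ$ compatible with addition. The positive elements of an ordered lattice of positive rank span a proper convex cone. So there is a nonzero linear form $\xi$ with $\xi(\mu)\ge0$ for all $\mu\succ0$, the \emph{leading form} of the order. Put $\mathfrak b=\h\oplus\bigoplus_{\alpha\succ0}\g_\alpha$. Let $\MM_\succ(\lambda)$ be the $\g$-module induced from the character $\lambda\in\h^*$ of $\mathfrak b$, and let $\MM^\lv_\succ(\lambda)$ be the $\lv$-module induced from $\mathfrak b\cap\lv$. Denote their unique irreducible quotients by $\VV_\succ(\lambda)$ and $\VV^\lv_\succ(\lambda)$.

\begin{corollary}\label{cor-verma}
Assume that the leading form $\xi$ of $\succ$ is transversal. If $\lambda(\h')\ne0$, then $\VV_\succ(\lambda)\cong\MM_\xi(\VV^\lv_\succ(\lambda))$. The module $\MM_\succ(\lambda)$ is irreducible if and only if $\lambda(\h')\ne0$ and $\MM_\succ^\lv(\lambda)$ is irreducible. In particular, Theorem~\ref{thm-verma} holds.
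\end{corollary}

\begin{proof}
Since $\mathfrak b=(\mathfrak b\cap\lv)\oplus\uu^+$, we have $\MM_\succ(\lambda)\cong\MM_\xi(\MM^\lv_\succ(\lambda))$. If $\xi$ is rational, the lattice $\QQ\cap\ker\xi$ spans $\ker\xi$, and the order induced on it has a leading form $\zeta$. The weights of $\MM_\succ^\lv(\lambda)$ have the form $\lambda-\mu$ with $\zeta(\mu)\ge0$, so this module and its quotients are restricted. Thus Theorem~\ref{thm-main}(a) applies to $\VV^\lv_\succ(\lambda)$ whether or not $\xi$ is rational. As $\lv'$ annihilates this module exactly when $\lambda(\h')=0$, the first two statements follow from the exactness of $\MM_\xi$. For Theorem~\ref{thm-verma}, refine $\xi$ lexicographically to a total order, and note that $\lv=\h$.
\end{proof}

\subsection{Rational forms}

Let $\xi$ be rational. Since $d$ is central in $\lv$, the function $t\mapsto\kappa\,(d,t)$ defines a one-dimensional $\lv$-module $\C_\kappa$ for each $\kappa\in\C$.

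\begin{corollary}
For any irreducible $\lv$-module $\NN$, the module $\MM_\xi(\NN\otimes\C_\kappa)$ is irreducible for all but countably many $\kappa$.
\end{corollary}

\begin{proof}
For $x\in\g^1$ and $y\in\g^{-1}$ we have $(d,[x,y])=(x,y)$. Hence $\Omega_{\NN\otimes\C_\kappa}=\Omega_\NN+\kappa\iota$, where the map $\iota$ given by $\iota(y\otimes v)(x)=(x,y)v$ is injective. As for eigenspaces, the sum of the kernels of these maps over all $\kappa$ is direct. Since $\g^{-1}\otimes\NN$ has countable dimension, only countably many of them are nonzero.
\end{proof}

The following example shows that the hypothesis in Theorem~\ref{thm-main}(a) cannot be omitted. We have not classified the irreducible modules $\NN$ for which $\Omega_\NN$ has a kernel.

\begin{example}
Let $\NN=\g^{-1}$ with the adjoint action of $\lv$. Apply Lemma~\ref{lem-separate} with $s=1$, $\xi(\gamma)=0$ and a half-slab contained in $\ker\xi$. It shows that every root vector generates $\NN$, so $\NN$ is irreducible. It is infinite-dimensional by Lemma~\ref{lem-split}, so $\lv'\NN\neq 0$. By the same lemma, for $\mu\in\QQ$ with $\xi(\mu)=-2$ the $\mu$-weight space of $\bigwedge^2\g^{-1}$ is infinite-dimensional. Hence it contains a nonzero element $\sum_jy_j\wedge y_j'$ with $\sum_j[y_j,y'_j]=0$. By the Jacobi identity,
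$$\Omega_\NN\Big(\sum_j(y_j\otimes y_j'-y_j'\otimes y_j)\Big)(x)=\Big[x,\sum_j[y_j,y_j']\Big]=0$$
for all $x\in\g^1$. Therefore $\MM_\xi(\g^{-1})$ is reducible.
\end{example}

\subsection{Generalized loop modules}

Suppose that the Dynkin diagram of $\g$ has a subdiagram of affine type, so that $n\geq3$. Let $\delta$ be its indivisible positive imaginary root, and let
$$\LL=\C h_\delta\oplus\bigoplus_{k\ne0}\g_{k\delta}$$
be the Heisenberg subalgebra of the corresponding affine algebra. Let $\xi$ be any linear form with $\QQ\cap\ker\xi=\Z\delta$. Then $\lv=\h+\LL$, and $\xi$ is irrational because $\xi(\QQ)$ has rank $n-1\ge2$.

\begin{lemma}
Every such form $\xi$ is transversal.
\end{lemma}

\begin{proof}
The affine root system contains real roots $\alpha$ and $\alpha+k\delta$ with $k\ge1$, and $\xi(\alpha)\ne0$. By (K1) and (K2) there is $\beta\in\Dim$ with $(\beta,\delta)<0$. The element $t=s_{\alpha+k\delta}s_\alpha$ fixes $\delta$, and
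$$t^j\beta\equiv\beta-\frac{2jk(\beta,\delta)}{(\alpha,\alpha)}\,\alpha\pmod{\R\delta}\qquad(j\in\Z).$$
So $\xi$ takes both signs on the positive imaginary roots $t^j\beta$.
\end{proof}

Let $\VV=\bigoplus_{k\in\Z}\VV_k$ be an irreducible $\Z$-graded $\LL$-module on which $h_\delta$ acts by a scalar $a$, its level. Let $\lambda\in\h^*$ satisfy $\lambda(h_\delta)=a$. Letting $\h$ act on $\VV_k$ by $\lambda+k\delta$ makes $\VV$ an irreducible $\lv$-module. Following the terminology of \cite{BBFK}, we call the induced $\g$-module $\MM_\xi(\lambda,\VV)$ a \emph{generalized loop module}.

\begin{corollary}
The $\g$-module $\MM_\xi(\lambda,\VV)$ is irreducible whenever $a\ne0$ or $\dim\VV>1$.
\end{corollary}

\begin{proof}
In either case $\VV$ is not the restriction of a one-dimensional $\g$-module, so Theorem~\ref{thm-main}(a) applies.
\end{proof}

This covers the $\varphi$-Verma modules and all the other irreducible diagonal modules of nonzero level in \cite{BBFK}, as well as the infinite-dimensional irreducible $\Z$-graded modules of level zero from \cite{C2}.

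\begin{thebibliography}{GKMOS}

\bibitem[BBFK]{BBFK} V.~Bekkert, G.~Benkart, V.~Futorny and I.~Kashuba, \emph{New irreducible modules for Heisenberg and affine Lie algebras}, J. Algebra \textbf{373} (2013), 284--298.

\bibitem[BH]{BH} Y.~Benoist and P.~de la Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. \textbf{140} (2004), 1357--1366.

\bibitem[BS]{BS} R.~Biswal and S.~J.~Sierra, \emph{Ideals in enveloping algebras of affine Kac-Moody algebras}, arXiv:2112.08334.

\bibitem[CFF]{CFF} L.~Carbone, A.~J.~Feingold and W.~Freyn, \emph{A lightcone embedding of the twin building of a hyperbolic Kac-Moody group}, arXiv:1606.05638.

\bibitem[CF]{CF} M.~C.~Cardoso and V.~Futorny, \emph{Affine Lie algebras representations induced from Whittaker modules}, arXiv:2203.13033.

\bibitem[C1]{C1} V.~Chari, \emph{Annihilators of Verma modules for Kac-Moody Lie algebras}, Invent. Math. \textbf{81} (1985), 47--58.

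\bibitem[C2]{C2} V.~Chari, \emph{Integrable representations of affine Lie-algebras}, Invent. Math. \textbf{85} (1986), 317--335.

\bibitem[Co]{Co} B.~Cox, \emph{Verma modules induced from nonstandard Borel subalgebras}, Pacific J. Math. \textbf{165} (1994), 269--294.

\bibitem[DHR]{DHR} M.~Dyer, C.~Hohlweg and V.~Ripoll, \emph{Imaginary cones and limit roots of infinite Coxeter groups}, Math. Z. \textbf{284} (2016), 715--780.

\bibitem[F]{F} V.~Futorny, \emph{Imaginary Verma modules for affine Lie algebras}, Canad. Math. Bull. \textbf{37} (1994), 213--218.

\bibitem[FK]{FK} V.~Futorny and I.~Kashuba, \emph{Structure of parabolically induced modules for affine Kac-Moody algebras}, J. Algebra \textbf{500} (2018), 362--374.

\bibitem[FS]{FS} V.~Futorny and H.~Saifi, \emph{Modules of Verma type and new irreducible representations for affine Lie algebras}, CMS Conf. Proc. \textbf{14} (1993), 185--191.

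\bibitem[FT]{FT} V.~Futorny and S.~Tantubay, \emph{Whittaker constructions for quantum affine algebras}, arXiv:2606.04554.

\bibitem[GKMOS]{GKMOS} M.~Guerrini, I.~Kashuba, O.~Morales, A.~de Oliveira and F.~J.~Santos, \emph{Generalized imaginary Verma and Wakimoto modules}, arXiv:2201.07617.

\bibitem[JK]{JK} H.~P.~Jakobsen and V.~G.~Kac, \emph{A new class of unitarizable highest weight representations of infinite dimensional Lie algebras}, Lecture Notes in Phys. \textbf{226}, Springer, 1985, 1--20.

\bibitem[K]{K} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KK]{KK} V.~G.~Kac and D.~A.~Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34} (1979), 97--108.

\bibitem[M]{M} O.~Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

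\end{thebibliography}

\end{document}
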